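\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bim}{\dashrightarrow}

\begin{document}
\title[Slc abundance for K\"ahler threefolds]{A short proof of abundance for semi log canonical compact K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of S.~Das: a nef log canonical divisor on a compact K\"ahler slc threefold is semiample. A rational approximation of the K\"ahler class produces a holomorphic two-form which is compatible with the gluing and is nonzero on every non-projective boundary surface. The $B$-bimeromorphic maps preserving this form have finite pluricanonical representations, and they are the only maps that Fujino's method of admissible sections needs.
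\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abundance is the last step of the Minimal Model Program (MMP): it turns a nef log canonical divisor into a fibration. For normal compact K\"ahler threefolds it results from the work of Campana--H\"oring--Peternell \cite{CHP16} and of O.~Das and Ou \cite{DO24,DO25}.

\begin{theorem}[{\cite[Corollary 1.3]{DO25}}]\label{thm:lc}
The log canonical divisor of a compact K\"ahler lc pair of dimension $3$ is semiample whenever it is nef.
\end{theorem}

For projective threefolds, the passage from lc to semi log canonical (slc) pairs is due to Fujino \cite{Fu00}. S.~Das recently made the same passage in the K\"ahler category.

\begin{theorem}[{\cite[Theorem 1.3]{Das26}}]\label{thm:main}
If $(X,\Delta)$ is a three-dimensional compact K\"ahler slc pair and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semiample.
\end{theorem}

This article gives a short deduction of Theorem \ref{thm:main} from Theorem \ref{thm:lc}. No result of \cite{Das26} is used.

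\medskip\noindent
\textbf{Earlier proofs and the new idea:}
Fujino works on a dlt model of the normalization. He builds sections on its strata, one dimension at a time, and makes them invariant under all $B$-bimeromorphic maps. This requires those maps to act on pluricanonical forms through finite groups, which fails for some non-projective K3 surfaces.

Das therefore separates the boundary surfaces into good and bad ones, using the Enriques--Kodaira classification and the canonical bundle formula. He adds a second notion of admissibility and gives three arguments, according as all, some, or none of the components have positive log Kodaira dimension. The last two study paths and cycles in a dual graph. Around a cycle he follows the K\"ahler class modulo the N\'eron--Severi space and applies Kronecker's theorem and the Hodge index theorem. The preprint \cite{OAI26} glues sections on the reduced boundary of a K\"ahler dlt pair of any dimension. It also follows the K\"ahler class modulo divisor classes, and it obtains finiteness by period and lattice arguments.

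We take from \cite{Das26} the insight that the K\"ahler class of $X$ must control the gluing, but we use this class only once, at the start. We replace it by a nearby rational class and let $\sigma$ be the $(2,0)$-part of that class. As in Kodaira's projectivity criterion \cite{Kod54}, $\sigma$ cannot vanish identically on a non-projective boundary surface. Such a surface thus has a distinguished canonical form, and finiteness is elementary for the maps that preserve it. On the other hand, Fujino's construction needs only two kinds of maps between surfaces: the involution of the conductor, and the exchange of the two boundary points on the fibers of a $\PP^1$-fibration. Both preserve $\sigma$. A single induction now proves the theorem, with no bad components, dual graphs or canonical bundle formula, and with no division by Kodaira dimension.

The induction itself is Fujino's. Lemma \ref{lem:boundary} and Propositions \ref{pro:extend} and \ref{pro:generate} adapt arguments from \cite[Sections 2 and 4]{Fu00}, and the comparison of residues on $\PP^1$ goes back to \cite[12.3.4]{Kol92}. We prove all three statements in full.

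\medskip
Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:finite} we construct $\sigma$ and prove finiteness. Section \ref{sec:adm} extends sections from the boundary of a stratum, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
Let $X$ be a reduced, pure-dimensional $S_2$ complex space with normal crossings in codimension $1$, and let $\mu:X'\to X$ be its normalization. Let $\Delta\ge0$ be a $\QQ$-divisor having no component in the singular locus, with $K_X+\Delta$ $\QQ$-Cartier. Write $K_{X'}+\Delta'=\mu^*(K_X+\Delta)$, where $\Delta'$ is the conductor plus the strict transform of $\Delta$. The pair $(X,\Delta)$ is \emph{slc} if $(X',\Delta')$ is lc.
\end{definition}

From now on $(X,\Delta)$ is as in Theorem \ref{thm:main}. A space that is finite or projective over a compact K\"ahler space is K\"ahler \cite{Var89}, and all our resolutions are projective morphisms. By \cite[Lemma 2.28]{DH25} there is a projective bimeromorphic morphism $Z\to X'$ such that the crepant pullback $(Z,B)$ of $(X',\Delta')$ is a $\QQ$-factorial dlt pair, possibly disconnected. Let $\nu:Z\to X$ be the composite. By Theorem \ref{thm:lc} we can fix an \emph{even} integer $m>0$ such that $m(K_X+\Delta)$ is Cartier and
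\[
L:=\nu^*L_X\ \text{ is globally generated, where }\ L_X:=\OO_X(m(K_X+\Delta)).
\]

A \emph{stratum} is a component of $Z$, or an irreducible component of an intersection of components of $\lfloor B\rfloor$. We use dlt adjunction in the following form \cite[Section 4.2]{Kol13}. Its proof needs only log resolutions and relative Kawamata--Viehweg vanishing, so it applies to complex spaces.
\begin{itemize}
\item Each stratum $V$ is normal and carries a dlt pair $(V,B_V)$. Iterated residues identify $L|_V$ with $\OO_V(m(K_V+B_V))$. As $m$ is even, the order of the residues does not matter.
\item The lc centers of $(V,B_V)$ are the strata properly contained in $V$, and their union is $S_V:=\lfloor B_V\rfloor$. An intersection of strata is a union of strata.
\end{itemize}
Thus a section of $L^k$ on $V$ is a meromorphic $mk$-canonical form, restriction to a component of $S_V$ is the residue, and a section on a zero-dimensional stratum is a number. Stein factorization of the morphism given by $L|_V$ yields
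\[
f_V:V\to Y_V,\qquad (f_V)_*\OO_V=\OO_{Y_V},\qquad L|_V=f_V^*A_V,
\]
with $Y_V$ normal and projective, and $A_V$ ample and globally generated. In particular $H^0(V,L^k)=H^0(Y_V,A_V^k)$. When $V$ is fixed we write $S,f,Y,A$.

\begin{definition}
A bimeromorphic map $g:V\bim V'$ of strata is \emph{$B$-bimeromorphic} if, on a resolution of its graph, $L|_V$ and $L|_{V'}$ pull back to the same sheaf of meromorphic $m$-canonical forms.
\end{definition}

This is the usual crepancy condition for $(V,B_V)$ and $(V',B_{V'})$. It holds as soon as $g^*$ takes a set of forms generating $L|_{V'}$ to a set of forms generating $L|_V$. Such a map induces isomorphisms $g^*:H^0(V',L^k)\to H^0(V,L^k)$.

We quote the following results.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem IV.6.2]{BHPV04}, \cite[Theorem 1.6]{Nam02})} A smooth compact surface carrying a line bundle of positive self-intersection is projective. A compact K\"ahler Moishezon variety with rational singularities is projective.
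\item[(b)] \textup{(\cite[Theorem 1.1]{FG14})} Let $(V,\Gamma)$ be a projective lc pair with $K_V+\Gamma$ semiample and $j(K_V+\Gamma)$ Cartier, $j>0$. Its crepant birational self-maps act on $H^0(V,j(K_V+\Gamma))$ through a finite group.
\item[(c)] \textup{(\cite[Corollary 1.5]{Mat22})} Let $h:W\to Y$ be a surjective morphism from a connected compact K\"ahler manifold to a variety. If a line bundle $P$ on $W$ has a singular metric with semipositive curvature and trivial multiplier ideal, then $R^1h_*(\omega_W\otimes P)$ is torsion-free.
\item[(d)] \textup{(\cite[Theorem 17.4]{Kol92})} Let $\pi:W\to V$ be a log resolution of an lc pair $(V,\Gamma)$, and write $K_W+\Gamma_W=\pi^*(K_V+\Gamma)$. The coefficient-one part of $\Gamma_W$ maps onto the non-klt locus of $(V,\Gamma)$ with connected fibers.
\item[(e)] \textup{(\cite[Theorem 5.2]{DHP24}, \cite[Theorem 1.2]{DH25})} Let $(V,\Gamma)$ be a $\QQ$-factorial compact K\"ahler klt pair of dimension $3$. Every $(K_V+\Gamma)$-negative extremal ray is spanned by a curve $C$ with $-(K_V+\Gamma)\cdot C\le 6$. If $K_V+\Gamma$ is not pseudo-effective, then some $(K_V+\Gamma)$-MMP ends with a Mori fiber space.
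\end{enumerate}
\end{theorem}

We need (b) only in dimension at most $2$, where it goes back to \cite[Section 3]{Fu00}. The next two lemmas are standard; compare \cite[Section 2]{Das26} and \cite[Proposition 5.8]{Kol13}.

\begin{lemma}\label{lem:mmp}
Let $V$ be a three-dimensional stratum with $f(S)=Y$. Then some $(K_V+B_V-S)$-MMP over $Y$ ends with a Mori fiber space over $Y$.
\end{lemma}

\begin{proof}
Put $\Gamma=B_V-S$ and choose a general effective $Q\sim_\QQ 7f^*A$ with $(V,\Gamma+Q)$ klt. Let $e=\dim Y\le 2$ and let $\omega$ be a K\"ahler class on $V$. Then
\[
(K_V+\Gamma+Q)\cdot(f^*A)^e\cdot\omega^{2-e}=-S\cdot(f^*A)^e\cdot\omega^{2-e}<0,
\]
so by (e) some $(K_V+\Gamma+Q)$-MMP ends with a Mori fiber space. Suppose that its $i$-th model has a morphism $f_i:V_i\to Y$ compatible with $f$. Then $Q_i\sim_\QQ7f_i^*A$ is nef, so the next contracted ray is $(K_{V_i}+\Gamma_i)$-negative. By (e) it is spanned by a curve $C$ with
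\[
7f_i^*A\cdot C<-(K_{V_i}+\Gamma_i)\cdot C\le6 .
\]
Hence $f_i^*A\cdot C=0$, and $f_i$ factors through the contraction. We conclude by induction on $i$.
\end{proof}

Let $D\subset\lfloor B\rfloor$ be the strict transform of the conductor. The map $D\to\nu(D)$ is generically two-to-one. Exchanging its sheets gives bimeromorphic maps $\tau:T\bim T'$ over $X$ between components of $D$, where $T=T'$ is allowed.

\begin{lemma}\label{lem:descend}
The maps $\tau$ are $B$-bimeromorphic. If $t\in H^0(Z,L^k)$ satisfies $\tau^*(t|_{T'})=t|_T$ for all of them, then $t$ is the pullback of a section of $L_X^k$.
\end{lemma}

\begin{proof}
Outside an analytic set $\Sigma\subset X$ of codimension at least $2$, the map $\nu$ is the normalization, and locally either $X$ is smooth, or $\Delta=0$ and $X=\{xy=0\}\subset\CC^4$. In the second case a generator of $\omega_X$ restricts to $\frac{dx}{x}\wedge dw_1\wedge dw_2$ on one branch and to $-\frac{dy}{y}\wedge dw_1\wedge dw_2$ on the other. Since $m$ is even, every local generator $e$ of $L_X$ satisfies $\tau^*(\nu^*e|_{T'})=\nu^*e|_T$ at general points, and hence identically. This proves the first claim.

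It also shows that the function $t/\nu^*e^k$ takes equal values at the two points over each double point of $X\setminus\Sigma$. So $t$ descends to $X\setminus\Sigma$. The resulting section extends over $\Sigma$ because $X$ is $S_2$.
\end{proof}

\section{A Two-form and Finiteness of the Pluricanonical Representation}\label{sec:finite}

By a holomorphic two-form on a normal compact space we mean one on a resolution. This does not depend on the resolution, and such a form is holomorphic on the smooth locus of every normal bimeromorphic model. A form $\sigma$ on $Z$ restricts, through strict transforms, to a form $\sigma_T$ on each two-dimensional stratum $T$.

\begin{lemma}\label{lem:sigma}
There is a holomorphic two-form $\sigma$ on $Z$ such that
\begin{enumerate}
\item $\tau^*\sigma_{T'}=\sigma_T$ for each of the maps $\tau:T\bim T'$, and
\item every two-dimensional stratum $T$ with $\sigma_T=0$ is projective.
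\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be a log resolution of $(Z,B)$, and write $\widetilde T$ for the strict transform of $T$. Resolving the graphs of the maps $\tau$ gives a smooth compact K\"ahler surface $\widetilde D$, possibly disconnected, and two morphisms $p,q:\widetilde D\to\widetilde Z$ with the same composite to $X$. Pull back a K\"ahler form of $X$ to $\widetilde Z$, and let $\alpha$ be its class. Then $\alpha$ lies in the kernel of
\[
p^*-q^*:H^2(\widetilde Z,\RR)\to H^2(\widetilde D,\RR),
\]
and $(\alpha|_{\widetilde T})^2>0$ whenever $\dim\nu(T)=2$. The kernel is defined over $\QQ$, so it contains a rational class $\eta$ satisfying the same finitely many inequalities. Let $\sigma$ be the $(2,0)$-part of $\eta$. Pullback respects the Hodge decomposition, so $p^*\sigma=q^*\sigma$. This is (1).

Suppose that $\sigma_T=0$. If $\dim\nu(T)=2$, then $\eta|_{\widetilde T}$ is a rational $(1,1)$-class of positive square, so $\widetilde T$ is projective by the Lefschetz $(1,1)$-theorem and Theorem \ref{thm:quoted}(a). Otherwise $\widetilde T$ is projective over a compact curve or a point, so it is again projective. The dlt surface $T$ has rational singularities, and (2) follows from Theorem \ref{thm:quoted}(a).
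\end{proof}

We fix $\sigma$ for the rest of the article.

\begin{definition}
A \emph{$\sigma$-map} is a $B$-bimeromorphic map $g:V\bim V'$ between strata of dimension at most $2$ which, if the dimension is $2$, satisfies $g^*\sigma_{V'}=\sigma_V$.
\end{definition}

Composites and inverses of $\sigma$-maps are $\sigma$-maps. By Lemmas \ref{lem:descend} and \ref{lem:sigma}, each $\tau$ is a $\sigma$-map.

\begin{theorem}\label{thm:finite}
Let $V$ be a stratum of dimension at most $2$. For every $k\ge1$, the group $G$ of $\sigma$-maps $V\bim V$ acts on $H^0(V,L^k)$ through a finite group.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:quoted}(b) we may assume that $V$ is a non-projective surface. It is then not Moishezon, so $\dim Y\le1$. By Lemma \ref{lem:sigma} and since $B_V\ge0$, the form $\theta=\sigma_V^{\otimes m}$ is a nonzero $G$-invariant section of $L|_V$.

The group $G$ acts on $Y=\operatorname{Proj}\bigoplus_j H^0(V,L^j)$, and $f$ is equivariant. Every section of $L^k|_V$ is $\theta^k$ times a rational function on $Y$. It therefore suffices to show that $G$ has finite image in $\operatorname{Aut}(Y)$. This is trivial if $Y$ is a point. If $Y$ is a curve of positive genus, it holds because $G$ preserves the nonempty finite set of zeros of $\theta\in H^0(Y,A)$.

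Let $Y=\PP^1$, and let $M$ be a smooth minimal model of $V$. Since $p_g(M)>0$, every bimeromorphic self-map of $M$ is an automorphism \cite[Section III.4]{BHPV04}. The induced map $f:M\to\PP^1$ is holomorphic, because a point of indeterminacy would give a curve of positive self-intersection. So $G$ preserves the finite set of critical values of $f$. It is enough to show that there are at least three of them.

Suppose not, and choose a coordinate so that $f$ is a submersion over $\CC^*$. Put $U_0=M\setminus f^{-1}(\infty)$ and $U_\infty=M\setminus f^{-1}(0)$. By Ehresmann's theorem, the inclusion $f^{-1}(\{|z|<\epsilon\})\subset U_0$ is a homotopy equivalence for every $\epsilon>0$. Hence $H^2(U_0,\CC)=H^2(f^{-1}(0),\CC)$. A holomorphic two-form has integral zero on every compact curve, so $[\sigma_V]$ vanishes on $U_0$. Likewise $[\overline{\sigma_V}]$ vanishes on $U_\infty$. Their cup product therefore comes from $H^4(M,U_0\cup U_\infty;\CC)=0$. This contradicts $\int_M\sigma_V\wedge\overline{\sigma_V}>0$.
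\end{proof}

\section{Admissible Sections}\label{sec:adm}

We now modify Fujino's admissible sections by asking for invariance under $\sigma$-maps only.

\begin{definition}
Let $0\le d\le3$ and $k\ge1$. A \emph{$d$-section} of degree $k$ is a family $s=(s_V)$ of sections $s_V\in H^0(V,L^k)$, indexed by the strata of dimension at most $d$, such that $s_V|_T=s_T$ whenever $T\subset V$. It is \emph{$\sigma$-admissible} if $g^*s_{V'}=s_V$ for every $\sigma$-map $g:V\bim V'$ between these strata.
\end{definition}

Since intersections of strata are unions of strata, the value $s(x):=s_V(x)$ does not depend on the stratum $V$ containing $x$. If $\dim V=d+1$, we say that $t\in H^0(V,L^k)$ \emph{extends} $s$ if $t=s$ on $S_V$. Powers of a $\sigma$-admissible section are $\sigma$-admissible. Any two zero-dimensional strata are related by a $\sigma$-map, so a $\sigma$-admissible section is the same number on all of them.

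\begin{lemma}\label{lem:boundary}
Let $g:V\bim V'$ be a $\sigma$-map between strata of dimension $d\in\{1,2\}$, and let $s$ be a $\sigma$-admissible $(d-1)$-section. If $t\in H^0(V',L^k)$ extends $s$, then so does $g^*t$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $S_V$. As $g$ is crepant, the center $C'$ of $C$ on $V'$ is an lc center, hence a stratum.

Suppose that $C'$ is a divisor. Then $g$ induces an isomorphism $g_C:C\to C'$, and $(g^*v)|_C=g_C^*(v|_{C'})$ for all $v\in H^0(V',L^j)$. Taking $j=1$ shows that $g_C$ is $B$-bimeromorphic, hence a $\sigma$-map. Thus $(g^*t)|_C=g_C^*s_{C'}=s_C$.

Otherwise $d=2$ and $C'$ is a point, near which $V'$ is smooth and $B_{V'}=\{xy=0\}$. Since $C$ has discrepancy $-1$, it is obtained by repeatedly blowing up nodes of the reduced boundary. In the standard charts each such blow-up preserves $\frac{dx}x\wedge\frac{dy}y$ up to sign. Hence $C\cong\PP^1$ has a coordinate $z$ such that
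\[
(g^*v)|_C=(v|_{C'})\cdot(dz/z)^{\otimes mj}\qquad\text{for all }v\in H^0(V',L^j).
\]
Taking $j=1$ shows that $B_C=0+\infty$. So $s_C=c\,(dz/z)^{\otimes mk}$, where $c$ is the value of $s$ on the stratum $0\in C$. By admissibility $c=s_{C'}=t|_{C'}$, and again $(g^*t)|_C=s_C$.
\end{proof}

\begin{proposition}\label{pro:extend}
Let $V$ be a stratum of dimension $d\ge1$, and let $s$ be a $\sigma$-admissible $(d-1)$-section of degree $k$. For all $l\gg0$, some section in $H^0(V,L^{kl})$ extends $s^l$.
\end{proposition}

\begin{proof}
For a log resolution $\pi:W\to V$, put $h=f\circ\pi$ and write
\[
K_W+N+\Theta-E=\pi^*(K_V+B_V).
\]
Here $N$ is the coefficient-one part, $\Theta$ is the fractional part, and $E\ge0$ is integral, exceptional, and has no component in common with $N$. We have $\pi(N)=S$. The pullback of $s$ to $N$ is continuous, and holomorphic on each component. As $N$ has simple normal crossings, it is a section $s_N\in H^0(N,h^*A^k)$. We must find $a\in H^0(Y,A^{kl})$ with $h^*a=s_N^l$ on $N$.

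\medskip\noindent
\textbf{Case I:} $f(S)\ne Y$. The line bundle $P=\omega_W^{-1}(E-N)\otimes h^*A$ satisfies $P^m\cong\OO_W(m\Theta)\otimes h^*A^{m-1}$. So Theorem \ref{thm:quoted}(c) applies to $P$, and the last term of the exact sequence
\[
\OO_Y=h_*\OO_W(E)\longrightarrow h_*\OO_N(E)\longrightarrow R^1h_*\OO_W(E-N)
\]
is torsion-free. The middle term is supported on $f(S)$, so the first map is surjective. By Serre vanishing, $H^0(Y,A^{kl})\to H^0(N,h^*A^{kl}(E))$ is surjective for $l\gg0$. The inclusion $\OO_N\subset\OO_N(E)$ puts $s_N^l$ in the target, and we take a preimage $a$.

\medskip\noindent
\textbf{Case II:} $f(S)=Y$. We show that $s$ itself extends.

\smallskip\noindent
\emph{Step 1: a Mori fiber space.}
If $d=2$, the section $\sigma_V^{\otimes m}$ of $L|_V=f^*A$ vanishes on $S$. So it is zero, and $V$ is projective by Lemma \ref{lem:sigma}. By the projective MMP if $d\le2$, and by Lemma \ref{lem:mmp} if $d=3$, there is a $(K_V+B_V-S)$-MMP $V\bim V'$ over $Y$ which ends with a Mori fiber space $u:V'\to R$ over $Y$. Let $B'$ and $S'$ be the strict transforms of $B_V$ and $S$.

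Since $K_V+B_V$ is pulled back from $Y$, the map $(V,B_V)\bim(V',B')$ is crepant and $S'$ is $u$-ample. Choose $W$ to be a common log resolution. As $(V',B'-S')$ is klt, Theorem \ref{thm:quoted}(d) shows that $N$ maps onto $S'$ with connected fibers.

Let $H\ne\emptyset$ be the union of the components of $S'$ that dominate $R$, and let $H_W\subset N$ be its strict transform. On a fiber of $N\to R$ the section $s_N$ takes values in a single fiber of $A^k$. By the maximum principle,
\begin{equation}\label{eq:const}
s_N\text{ is constant on each connected component of each fiber of }N\to R.
\end{equation}

\smallskip\noindent
\emph{Step 2: $s_N$ is constant on a general fiber of $H_W\to R$.}
Let $F$ be a general fiber of $u$. If $S'\cap F$ is connected, so is its preimage in $N$, and \eqref{eq:const} applies. Suppose that it is disconnected. Since it is ample, $F$ is a curve. Since $\deg B'|_F=-\deg K_F$, we get $F\cong\PP^1$, and $B'|_F=H|_F$ consists of two reduced points. Thus $H\to R$ is generically two-to-one. Exchanging its sheets gives a bimeromorphic map $\iota:T\bim T'$ between the corresponding components of $S$, possibly with $T=T'$.

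Over a small general ball $U\subset R$ with coordinates $w$, the pair $(V',B')$ is $U\times(\PP^1,0+\infty)$. There every $v\in H^0(V,L^j)$ has the form
\[
\varphi(w)\Bigl(\frac{dz}z\wedge dw_1\wedge\dots\wedge dw_{d-1}\Bigr)^{\otimes mj}.
\]
As $m$ is even, its residues along $z=0$ and $z=\infty$ agree:
\begin{equation}\label{eq:link}
\iota^*(v|_{T'})=v|_T .
\end{equation}
Taking $j=1$ shows that $\iota$ is $B$-bimeromorphic. If $d=3$, then $\iota^*\sigma_{T'}=\sigma_T$, because every holomorphic two-form on $U\times\PP^1$ is pulled back from $U$. So $\iota$ is a $\sigma$-map, and $\iota^*s_{T'}=s_T$. Now divide this equality by \eqref{eq:link}, with $v\in H^0(Y,A^k)$ nonzero at the image of $F$. We find that $s_N$ has the same value at the two points.

\smallskip\noindent
\emph{Step 3: descent.}
By Step 2, over a dense Zariski open subset of $R$ the section $s_N|_{H_W}$ comes from a holomorphic section of the pullback of $A^k$. That section is locally bounded on $R$, because $H_W\to R$ is proper and surjective. It extends to $R$ by normality, and it comes from some $a\in H^0(Y,A^k)$ because $\OO_R$ pushes forward to $\OO_Y$. By continuity, $s_N=h^*a$ on $H_W$.

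A component of $S'$ not contained in $H$ misses the general fiber of $u$, so it has degree zero on the contracted ray. It therefore contains every fiber of $u$ that it meets. So each fiber of $S'\to R$ either lies in $H$ or is a whole fiber of $u$. In both cases each of its connected components meets $H$. As $N\to S'$ has connected fibers, each connected component of a fiber of $N\to R$ meets $H_W$. By \eqref{eq:const}, $s_N=h^*a$ on all of $N$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proposition}\label{pro:generate}
Let $0\le d\le3$, and let $x$ be a point of a $d$-dimensional stratum $V_0$. Then some $\sigma$-admissible $d$-section is nonzero at $x$.
\end{proposition}

\begin{proof}
For $d=0$ take the number $1$ on every zero-dimensional stratum. Let $d\ge1$. We first find a $\sigma$-admissible $(d-1)$-section $s$, and an extension $t_V$ of $s$ on each $d$-dimensional stratum $V$, such that $t_{V_0}(x)\ne0$.
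\begin{itemize}
\item Suppose that $f_{V_0}(x)=f_{V_0}(x')$ for some $x'\in S_{V_0}$. By induction choose $s$ with $s(x')\ne0$. After replacing $s$ by a power, Proposition \ref{pro:extend} gives the $t_V$. Since $t_{V_0}$ is pulled back from $Y_{V_0}$, it is nonzero at $x$.
\item Otherwise take $s=0$, and $t_V=0$ for $V\ne V_0$. Let $t_{V_0}$ be the pullback of a section of a power of $A_{V_0}$ that vanishes on $f_{V_0}(S_{V_0})$ but not at $f_{V_0}(x)$.
\end{itemize}
If $d=3$ we are done, since $\sigma$-maps involve only strata of dimension at most $2$.

Let $d\le2$. For each $d$-dimensional stratum $V$ put
\[
O_V=\{g^*t_{V'}\mid g:V\bim V'\text{ is a $\sigma$-map to some stratum }V'\}.
\]
This set contains $t_V$. It is finite by Theorem \ref{thm:finite}, and its elements extend $s$ by Lemma \ref{lem:boundary}. Every $\sigma$-map $g:V\bim V'$ induces a bijection $g^*:O_{V'}\to O_V$. Let $n$ be a common multiple of the numbers $|O_V|$, let $k$ be the degree of $s$, and define $e_{j,V}\in H^0(V,L^{jk})$ by the polynomial identity in $\xi$
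\[
\prod_{v\in O_V}(1+v\xi)^{n/|O_V|}=1+\sum_{j=1}^n\binom nj e_{j,V}\,\xi^j .
\]
Then $g^*e_{j,V'}=e_{j,V}$ for every $\sigma$-map $g:V\bim V'$. On $S_V$ the left side is $(1+s\xi)^n$, so $e_{j,V}$ extends $s^j$. Hence, for each $j$, the sections $e_{j,V}$ together with $s^j$ form a $\sigma$-admissible $d$-section. For $V=V_0$ the left side is a nonconstant polynomial at $x$, because $t_{V_0}(x)\ne0$. So $e_{j,V_0}(x)\neq0$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in X$ and choose $z\in\nu^{-1}(x)$. Proposition \ref{pro:generate} with $d=3$ gives $t\in H^0(Z,L^k)$ with $t(z)\ne0$, whose restrictions to the two-dimensional strata are compatible with all $\sigma$-maps. These include the maps $\tau$. By Lemma \ref{lem:descend}, $t$ descends to a section of $L_X^k$ that is nonzero at $x$. As $X$ is compact, finitely many such sections have no common zero. Suitable powers of them generate a single power of $L_X$.
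\end{proof}

\begin{remark}
Lemma \ref{lem:sigma} is the only step that needs a K\"ahler form on $X$ itself, and not just on $X'$. It is exactly what fails in the non-K\"ahler counterexample of \cite[Theorem 1.5]{Das26}. There $Z=M\times\PP^1$ for a non-projective K3 surface $M$, and $M\times\{0\}$ is glued to $M\times\{\infty\}$ by an automorphism that acts nontrivially on $H^0(M,K_M)$. Every holomorphic two-form on $Z$ comes from $M$, so only the zero form is compatible with the gluing.
\end{remark}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CHP16]{CHP16} F. Campana, A. H\"oring and T. Peternell, \emph{Abundance for K\"ahler threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016); erratum and addendum, arXiv:2304.10161.

\bibitem[Das26]{Das26} S. Das, \emph{Abundance for semi log canonical compact K\"ahler threefolds}, arXiv:2604.28085.

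\bibitem[DH25]{DH25} O. Das and C. Hacon, \emph{The log minimal model program for K\"ahler $3$-folds}, arXiv:2009.05924.

\bibitem[DHP24]{DHP24} O. Das, C. Hacon and M. P\u{a}un, \emph{On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. \textbf{443} (2024); arXiv:2205.12205.

\bibitem[DO24]{DO24} O. Das and W. Ou, \emph{On the log abundance for compact K\"ahler threefolds}, Manuscripta Math. \textbf{173} (2024); arXiv:2201.01202.

\bibitem[DO25]{DO25} O. Das and W. Ou, \emph{On the log abundance for compact K\"ahler threefolds II}, arXiv:2306.00671.

\bibitem[Fu00]{Fu00} O. Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[Kod54]{Kod54} K. Kodaira, \emph{On K\"ahler varieties of restricted type}, Ann. of Math. (2) \textbf{60} (1954), 28--48.

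\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem[Mat22]{Mat22} S. Matsumura, \emph{Injectivity theorems with multiplier ideal sheaves for higher direct images under K\"ahler morphisms}, Algebr. Geom. \textbf{9} (2022); numbering as in arXiv:1607.05554.

\bibitem[Nam02]{Nam02} Y. Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002), 125--135.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[Var89]{Var89} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

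\end{thebibliography}
\end{document}
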